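\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathrm{T}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Conformal vector fields on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a conformal vector field on a compact Hermitian manifold preserves the canonical Weyl connection if and only if it preserves the differential of the Lee form, and that it is then Killing for the Gauduchon metric. This applies to all conformal vector fields on compact locally conformally balanced manifolds. We also prove that conformal vector fields are holomorphic, whatever the Hermitian metric, when the canonical bundle is pseudo-effective. In every complex dimension at least three we construct conformal vector fields which do not preserve the Gauduchon metric.
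\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Lichnerowicz \cite[\S 90]{l}, the conformal vector fields of a compact K\"ahler manifold of complex dimension $n\ge2$ are Killing, and hence holomorphic. A.~Moroianu and M.~Pilca \cite{mp} extended this to compact locally conformally K\"ahler (lcK) manifolds, completing earlier work of Moroianu and Ornea \cite{mo}. They proved that conformal vector fields are Killing for the Gauduchon metric, and are holomorphic unless the K\"ahler cover is flat or hyperk\"ahler. The first statement was later obtained for locally conformally product structures as well \cite{fm}. In this paper we study both questions on arbitrary compact Hermitian manifolds.

A Hermitian metric with fundamental form $\Omega$ has a Lee form $\theta$, which we normalize by $\di\Omega^{n-1}=2\theta\wedge\Omega^{n-1}$. The Lee form defines a Weyl connection $D$. Both $D$ and $\di\theta$ depend only on the complex structure $J$ and the conformal class $c$. The metric is balanced if $\theta=0$, and $(M,J,c)$ is locally conformally balanced (lcb) if $\di\theta=0$. For $n\ge3$ the lcb class is much larger than the lcK class. It contains all products of lcK manifolds and all balanced manifolds, such as twistor spaces and compact quotients of complex Lie groups by discrete subgroups.

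Our main result (Theorem~\ref{thmmain}) makes no assumption on the Hermitian structure: {\em on a compact Hermitian manifold, a conformal vector field preserves $D$ if and only if it preserves $\di\theta$, and in this case it is Killing for the Gauduchon metric}. When $\theta$ is closed there is nothing to check, so {\em every conformal vector field on a compact lcb manifold is Killing for the Gauduchon metric} (Corollary~\ref{corlcb}). This contains \cite[Thm.~5.1]{mp}, and the proof is independent of that result. The method also reaches beyond the identity component of the conformal group. For instance, {\em the isometry group of a compact real-analytic balanced manifold has index at most $2^{n-1}$ in its conformal group}, and this bound is attained for every $n$ (Theorem~\ref{thmindex} and Remark~\ref{remindex}).

One would of course like the Gauduchon metric to be preserved unconditionally. For $n=2$ it is, as can be deduced from \cite{mp} and the work of Pontecorvo \cite{p} and Boyer \cite{b}; we give a direct proof in Proposition~\ref{propsurf}. We show that this is the only such dimension: {\em for every $n\ge3$ there is a compact Hermitian manifold with a conformal vector field which is not Killing for the Gauduchon metric}, and it can be chosen arbitrarily close to an lcb manifold (Theorem~\ref{thmex}). The integrability of $J$ cannot be dropped either, even if $\Omega$ is locally conformally symplectic (Theorem~\ref{thmalmost}).

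Concerning holomorphicity, Ganchev and Ivanov \cite[Thm.~3.8]{gi} proved that the Killing vector fields of a compact balanced manifold are holomorphic if the Chern--Ricci form of the metric is non-positive. We replace both hypotheses by a weaker one which involves only the complex manifold (Theorem~\ref{thmpsef}): {\em if the canonical bundle is pseudo-effective, then every conformal vector field of every Hermitian metric is holomorphic}. For balanced metrics we obtain the same conclusion when $M$ is bimeromorphic to a K\"ahler manifold or has algebraic dimension at least $n-1$ (Theorem~\ref{thmmero}).

Here is the idea behind the main result. The argument of \cite{mp} rests on the K\"ahler identities, which are not available here. Instead, we regard the flow of a conformal vector field as producing a path of complex structures $J_t$ compatible with one fixed metric, with Lee forms $\theta_t$. We show in Proposition~\ref{propfinite} that, at each point, $\delta\theta_t+|\theta_t|^2$ is an eigenvalue of an endomorphism built only from the Riemannian curvature and $\di\theta_t$. If $\di\theta_t$ does not depend on $t$, then by continuity neither does this eigenvalue. Integration over $M$ then shows that $\theta_t-\theta_0$ is exact, and the maximum principle shows that it vanishes.

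\section{Preliminaries}

We begin by fixing the notation and proving two elementary lemmas. All manifolds under study are connected, of real dimension $2n\ge4$. The Levi-Civita connection of a metric $g$ is denoted by $\nabla$, its curvature by $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and the codifferential by $\delta$. Tensors, including $g$, are extended to complex vectors by $\mC$-multilinearity.

Let $J$ be an almost complex structure compatible with $g$, and let $\Omega:=g(J\cdot,\cdot)$. The {\it Lee form} $\theta$ of $(g,J)$ is defined by either of the equivalent formulas
\begin{equation}\label{lee}
\di\Omega^{n-1}=2\theta\wedge\Omega^{n-1},\qquad 2\theta(X)=\sum_{a=1}^n\di\Omega(f_a,Jf_a,X),
\end{equation}
where $\{f_a,Jf_a\}_a$ is an orthonormal basis. It is the same for $J$ and $-J$. In the lcK case it is $1-n$ times the Lee form of \cite{mp}.

If $g$ is replaced by $e^{2f}g$, then $\theta$ becomes $\theta+(n-1)\di f$. Hence the $2$-form $\di\theta$ and the {\it canonical Weyl connection}, which is the torsion-free connection $D$ satisfying
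$$Dg=\tfrac{2}{n-1}\,\theta\otimes g,$$
depend only on $J$ and $c:=[g]$. When $M$ is compact, Gauduchon's theorem \cite{g84,g95} provides a metric $g_0\in c$, unique up to a constant factor, whose Lee form $\theta_0$ is $g_0$-coclosed. This is the {\it Gauduchon metric}. We call $(M,J,c)$ {\it Hermitian} if $J$ is integrable, which is assumed everywhere except in Theorem~\ref{thmalmost}.

The bundle $V:=\T^{0,1}M$ is maximal isotropic, {\it i.e.} $V^\perp=V$. If $V'\subset \T_xM\otimes\mC$ is an isotropic complement of $V_x$, then every basis $\{e_a\}_a$ of $V_x$ has a {\it dual basis} $\{e^a\}_a$ in $V'$, defined by $g(e_a,e^b)=\delta_a^b$. The trace of a bilinear form $B$ is then $\sum_a\big(B(e_a,e^a)+B(e^a,e_a)\big)$. It will be essential to allow complements other than $\overline V_x$.

\begin{lemma}\label{lemlee}
For every isotropic complement $V'$ of $V_x$ and every local section $X$ of $V$, we have $\theta(X)=\sum_a g(\nabla_{e^a}X,e_a)$ at $x$.
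\end{lemma}

\begin{proof}
Since $V$ is isotropic and involutive, the Koszul formula gives $g(\nabla_YX,Z)=0$ for all sections $X,Y,Z$ of $V$. Changing $V'$ modifies each $e^a$ by an element of $V_x$, so the sum does not depend on $V'$. It does not depend on the basis either. We may thus take $e_a=(f_a+iJf_a)/\sqrt2$ and $e^a=\overline{e_a}$. As $\nabla J$ anticommutes with $J$, the covariant derivatives of $\Omega$ vanish on $V\times\overline V$. By \eqref{lee},
$$2i\theta(X)=\sum_a\di\Omega(e^a,e_a,X)=-\sum_ag((\nabla_{e^a}J)X,e_a)=\sum_ag((i+J)\nabla_{e^a}X,e_a),$$
and the last sum equals $2i\sum_ag(\nabla_{e^a}X,e_a)$.
\end{proof}

For a real $1$-form $\alpha$ on $(M,g)$ we set
$$q(\alpha):=\delta\alpha+|\alpha|^2.$$

\begin{lemma}\label{lemmax}
If $M$ is compact and $q(\alpha+\di f)=q(\alpha)$, then $f$ is constant.
\end{lemma}

\begin{proof}
The hypothesis reads $\Delta f+g(2\alpha+\di f,\di f)=0$. Thus $f$ solves a linear elliptic equation without zero-order term, and Hopf's strong maximum principle applies.
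\end{proof}

Finally, let $\xi$ be a conformal vector field, with local flow $\varphi_t$. The complex structures $\varphi_t^*J$ are all compatible with $c$, so the endomorphism $A:=\cL_\xi J$ is skew-symmetric and anticommutes with $J$. Write $\xi=Z+\bar Z$, where $Z=\sum_jZ^j\partial_j$ in holomorphic coordinates. Then
\begin{equation}\label{eqA}
A(\partial_{\bar k})=2i\sum_j(\partial_{\bar k}Z^j)\,\partial_j,\qquad
\sum_{j,k}\partial_{\bar k}Z^j\,\partial_j\bar Z^k=\frac18\mathrm{tr}(A^2)=-\frac18|A|^2 .
\end{equation}

\section{The Lee form and the Riemannian curvature}

The results of this section are pointwise. They show that the metric and the $2$-form $\di\theta$ leave only finitely many possibilities for $q(\theta)$.

\begin{prop}\label{propcurv}
Let $(g,J)$ be a Hermitian structure and let $V'$ be any isotropic complement of $V_x$. Then, for dual bases $\{e_a\}_a$ of $V_x$ and $\{e^a\}_a$ of $V'$,
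\begin{equation}\label{curv}
q(\theta)(x)=\sum_{a,b}g(R_{e^a,e^b}e_b,e_a)+\sum_a\di\theta(e^a,e_a).
\end{equation}
\end{prop}

\begin{proof}
Extend the vectors $e^a$ by parallel transport along the geodesics issuing from $x$. Near $x$ they span an isotropic complement of $V$, and we extend $\{e_a\}_a$ to the frame of $V$ satisfying $g(e_a,e^b)=\delta_a^b$. At $x$ we have $\nabla e^a=0$. Consequently, at this point $[e^a,e^b]=0$ and $\nabla e_a$ takes values in $V'$.

The functions $S_{cab}:=g(\nabla_{e^c}e_a,e_b)$ are skew-symmetric in $a,b$, and Lemma~\ref{lemlee} gives $\theta(e_a)=\sum_cS_{cac}$ near $x$. Since $V'$ is isotropic, all products $g(\nabla e_a,\nabla e_b)$ vanish at $x$. Therefore, at $x$,
\begin{equation}\label{step}
\sum_{a,b}g(R_{e^a,e^b}e_b,e_a)=\sum_{a,b}\big(e^a(S_{bba})-e^b(S_{aba})\big)=-2\sum_ae^a\big(\theta(e_a)\big).
\end{equation}
At the same point, $\sum_a\nabla_{e^a}e_a=\sum_{a,b}S_{aab}\,e^b=-\sum_b\theta(e_b)e^b$. The trace formula thus gives
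$$2\sum_a\theta(\nabla_{e^a}e_a)=-|\theta|^2,\qquad 2\sum_a(\nabla_{e^a}\theta)(e_a)=-\delta\theta+\sum_a\di\theta(e^a,e_a).$$
Substituting the sum of these two equalities into \eqref{step} proves \eqref{curv}.
\end{proof}

\begin{remark}
For $V'=\overline V_x$, formula \eqref{curv} is the classical expression for the difference between the scalar and $*$-scalar curvatures, {\it cf.} \cite{g84}. The independence of $V'$ encodes two further known facts: Gray's identity \cite{gray}, and the relation between $\di\theta$ and the skew-symmetric part of the $*$-Ricci tensor, {\it cf.} \cite{ffs}. The point of combining them is that they then form an eigenvalue equation.
\end{remark}

\begin{prop}\label{propfinite}
Let $x$ be a point of a Riemannian manifold $(M,g)$ and let $G\in\Lambda^2\T_x^*M$. There is a finite set which contains $q(\theta)(x)$ for every $g$-compatible complex structure near $x$ whose Lee form satisfies $(\di\theta)_x=G$.
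\end{prop}

\begin{proof}
Put $T:=\T_xM\otimes\mC$ and extend $g$ to the exterior powers of $T$ by determinants. Define endomorphisms $\mathcal R$ of $\Lambda^2T$ and $\mathcal G$ of $T$ by
$$g(\mathcal R(X\wedge Y),X'\wedge Y')=g(R_{X',Y'}Y,X),\qquad g(\mathcal GX,Y)=G(Y,X).$$
They induce an endomorphism $E$ of $\Lambda^nT$, where a hat denotes omission:
\begin{align*}
E(X_1\wedge\dots\wedge X_n):={}&2\sum_{a<b}(-1)^{a+b-1}\mathcal R(X_a\wedge X_b)\wedge X_1\wedge\cdots\widehat{X_a}\cdots\widehat{X_b}\cdots\wedge X_n\\
&+\sum_aX_1\wedge\dots\wedge\mathcal GX_a\wedge\dots\wedge X_n.
\end{align*}
The maximal isotropic subspaces of $T$ form a complex manifold with two connected components $\mathcal Z_\pm$. Let $L_\pm\subset\Lambda^nT$ be the span of the lines $\Lambda^nU$ for $U\in\mathcal Z_\pm$. Let $E_\pm\in\mathrm{End}(L_\pm)$ be the restriction of $E$ followed by the orthogonal projection onto $L_\pm$ for the Hermitian product $(v,u)\mapsto g(v,\bar u)$. These objects depend only on $g$ and $G$. We claim that $\lambda:=q(\theta)(x)$ is an eigenvalue of $E_+$ or $E_-$.

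Assume for instance that $V_x\in\mathcal Z_+$, and put $v:=e_1\wedge\dots\wedge e_n\in L_+$. For any isotropic complement $V'$, the $n$-vector $v':=e^1\wedge\dots\wedge e^n$ satisfies $g(v,v')=1$, and $g(Ev,v')$ is the right-hand side of \eqref{curv}. Hence $g(Ev-\lambda v,v')=0$. Taking $V'=\overline U$, we see that $Ev-\lambda v$ is Hermitian-orthogonal to $\Lambda^nU$ for all $U\in\mathcal Z_+$ with $U\cap\overline V_x=0$. This condition defines the complement of an analytic subset of $\mathcal Z_+$ and holds for $U=V_x$, so it holds on a dense subset. Thus $Ev-\lambda v$ is orthogonal to $L_+$, that is, $E_+v=\lambda v$.
\end{proof}

When the Lee forms are closed, two complex structures can be compared directly. For $n=2$ the following identity is familiar from bihermitian geometry \cite{agg}.

\begin{prop}\label{proppair}
Let $J_1,J_2$ be $g$-compatible complex structures with closed Lee forms $\theta_1,\theta_2$ and $(0,1)$-bundles $V_1,V_2$. Then $q(\theta_1)=q(\theta_2)$ at every point where $V_1\cap\overline V_2=0$.
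\end{prop}

\begin{proof}
Apply \eqref{curv} to $J_1$ with the complement $\overline V_2$, and to $-J_2$ with the complement $V_1$. This exchanges the bases $\{e_a\}_a$ and $\{e^a\}_a$, so the two curvature terms agree by the pair symmetry of $R$.
\end{proof}

\section{Conformal vector fields and the Gauduchon metric}

We now apply the previous section to the pull-backs of $J$ by conformal transformations.

\begin{theorem}\label{thmmain}
Let $\xi$ be a conformal vector field on a compact Hermitian manifold $(M,J,c)$, with Gauduchon metric $g_0$ and associated Lee form $\theta_0$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\cL_\xi\di\theta_0=0$;
\item[(ii)] the flow of $\xi$ preserves the canonical Weyl connection $D$;
\item[(iii)] $\xi$ is Killing for $g_0$ and $\cL_\xi\theta_0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pair $(g_0,\theta_0)$ determines $D$, and the pair $(c,D)$ determines $\di\theta_0$. Hence (iii) implies (ii), and (ii) implies (i).

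Assume (i). We work with the metric $g_0$. Let $(\varphi_t)_{t\in\mR}$ be the flow of $\xi$, let $J_t:=\varphi_t^*J$, and let $\theta_t$ be the Lee form of $(g_0,J_t)$. The Lee form of $(\varphi_t^*g_0,J_t)$ is $\varphi_t^*\theta_0$, and $\varphi_t^*g_0\in c$. Hence $\theta_t-\varphi_t^*\theta_0$ is exact, and (i) gives $\di\theta_t=\di\theta_0$ for all $t$. By Proposition~\ref{propfinite}, for each $x\in M$ the continuous function $t\mapsto q(\theta_t)(x)$ takes finitely many values. Thus
\begin{equation}\label{qconst}
q(\theta_t)=q(\theta_0),\qquad\forall t\in\mR.
\end{equation}

Integrating \eqref{qconst} over $M$ shows that the $L^2$-norm of $\theta_t$ is constant. The closed forms $\theta_t-\theta_0$ are therefore bounded in $L^2$. So are their harmonic parts, and hence their classes in $H^1(M,\mR)$ are bounded. On the other hand $\cL_\xi\theta_0$ is closed, so
$$[\theta_t-\theta_0]=[\varphi_t^*\theta_0-\theta_0]=\int_0^t[\varphi_s^*\cL_\xi\theta_0]\,\di s=t\,[\cL_\xi\theta_0].$$
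These classes must then vanish. Now Lemma~\ref{lemmax} and \eqref{qconst} give $\theta_t=\theta_0$ for all $t$.

In particular $\theta_t$ is $g_0$-coclosed, so $g_0$ is a Gauduchon metric of $(M,J_t,c)$. The same holds for $\varphi_t^*g_0$, which has the same total volume. By uniqueness $\varphi_t^*g_0=g_0$, and consequently $\varphi_t^*\theta_0=\theta_t=\theta_0$. This is (iii).
\end{proof}

\begin{cor}\label{corlcb}
On a compact lcb manifold, every conformal vector field is Killing for the Gauduchon metric, and its lift to the universal cover is homothetic for the balanced metric in the lifted conformal class. In particular, every conformal vector field on a compact balanced manifold is Killing.
\end{cor}

\begin{proof}
Condition (i) holds because $\di\theta_0=0$. The lift of $D$ is the Levi-Civita connection of the balanced metric, and a conformal affine vector field is homothetic. Finally, balanced metrics are Gauduchon.
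\end{proof}

On surfaces, condition (i) is always satisfied. As mentioned in the introduction, this also follows from the theory of anti-self-dual Hermitian surfaces \cite{b,p}.

\begin{prop}\label{propsurf}
A compact Hermitian surface carrying a non-holomorphic conformal vector field is lcK. Consequently, on any compact Hermitian surface all conformal vector fields are Killing for the Gauduchon metric.
\end{prop}

\begin{proof}
Let $\xi=Z+\bar Z$ be conformal, with $A=\cL_\xi J\not\equiv0$. On a coordinate ball write $\Omega=i\sum g_{l\bar k}\,\di z^l\wedge\di\bar z^k$ and $\partial_{\bar k}Z^j=\sum_l\pi^{jl}g_{l\bar k}$. By \eqref{eqA}, the skew-symmetry of $A$ means that the matrix $(\pi^{jl})$ is skew-symmetric. The function $p:=\pi^{12}$ thus has the same zeros as $A$, and
$$p\,\Omega=i\,\bar\partial(Z^2\di z^1-Z^1\di z^2).$$
Since wedging with $\Omega$ is injective on $1$-forms, we get $\bar\partial p+2p\,\theta^{0,1}=0$. Applying $\bar\partial$ gives $p\,\bar\partial\theta^{0,1}=0$.

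On the intersection of the ball with a complex line we can solve $\bar\partial h=2\theta^{0,1}$, and $e^hp$ is then holomorphic on this disc. So if $p$ vanishes on a non-empty open subset of the ball, it vanishes on the whole ball. By connectedness, $A\ne0$ on a dense subset of $M$, whence $\bar\partial\theta^{0,1}=0$. The real form $\di\theta$ is therefore of type $(1,1)$. As $2\,\di\theta\wedge\Omega=\di^2\Omega=0$, it is anti-self-dual, and $\|\di\theta\|^2_{L^2}=-\int_M\di\theta\wedge\di\theta=0$. Thus $M$ is lcK.

A holomorphic conformal vector field obviously preserves $\di\theta$, so Theorem~\ref{thmmain} applies in all cases.
\end{proof}

We next consider conformal transformations which need not belong to a flow.

\begin{theorem}\label{thmindex}
Let $(M,g,J)$ be a compact lcb manifold with $g$ real-analytic, and let $\Gamma$ be the group of conformal transformations which fix the class $[\theta]\in H^1(M,\mR)$. The stabilizer of $D$ in $\Gamma$ consists of isometries of the Gauduchon metric and has index at most $2^{n-1}$. In particular, if $g$ is balanced, then its isometry group has index at most $2^{n-1}$ in the full conformal group.
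\end{theorem}

\begin{proof}
An element of the stabilizer pulls back $g_0$ to a Gauduchon metric of $D$ with the same volume, so it preserves $g_0$.

Let $J_1,\dots,J_N$ be pull-backs of $J$ by elements of $\Gamma$, whose Lee forms $\theta_1,\dots,\theta_N$ with respect to $g$ are pairwise distinct. We have to show that $N\le2^{n-1}$. The forms $\theta_j$ are cohomologous, so the functions $q(\theta_j)$ are pairwise distinct by Lemma~\ref{lemmax}. They are analytic, because the conformal transformations of an analytic metric in dimension at least $3$ are analytic. Hence they take $N$ distinct values at some point $x$. Consider the list $V_1,\overline V_1,\dots,V_N,\overline V_N$ of the $(0,1)$-spaces of the structures $\pm J_j$ at $x$. Any two entries $U,U'$ of this list satisfy $U\cap\overline{U'}\ne0$. This is trivial if $U'=\overline U$, and follows from Proposition~\ref{proppair} otherwise.

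Let $\Sigma$ be the complex spinor module of $\T_xM$. It has dimension $2^n$ and carries a Hermitian product for which the adjoint of Clifford multiplication by $X$ is multiplication by $-\bar X$. Every maximal isotropic subspace $U$ annihilates some spinor $s_U\neq0$. If $0\ne X\in U\cap\overline{U'}$, then
$$-2g(X,\bar X)\,s_U=X\cdot\bar X\cdot s_U\qquad\text{and}\qquad\bar X\cdot s_{U'}=0,$$
so $s_U\perp s_{U'}$. We obtain $2N$ pairwise orthogonal non-zero spinors, whence $2N\le2^n$.
\end{proof}

\begin{remark}\label{remindex}
The bound is sharp, as the following variant of the Calabi Ansatz used in \cite{mmp} shows. Let $M\to\mC P^1$ be the bundle with fibre $(S^2)^{n-1}$ associated with the Hopf bundle, the circle acting by rotation on each factor. It is a fibre product of Hirzebruch surfaces. Let $h_j$ be the height function and $\eta_j$ the angular connection form of the $j$-th factor, with signs chosen so that $\di\eta_j=\omega$ is the area form of a round metric on the base. The submersion metric $g$ with unit round factors is analytic and Hermitian, with
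$$\Omega=\omega+\sum_j\di h_j\wedge\eta_j,\qquad \di\Omega=-\sum_j\di h_j\wedge\omega,\qquad 2\theta=-\sum_j\di h_j .$$
So $g$ is conformal to an analytic balanced metric. The reflections $h_j\mapsto-h_j$ are isometries of $g$, and the orbit of $\theta$ under the group which they generate has $2^{n-1}$ elements.
\end{remark}

\section{Holomorphic conformal vector fields}

This section gives two conditions on the complex manifold which force conformal vector fields to be holomorphic.

The canonical bundle $K_M$ is {\it pseudo-effective} if it admits a singular Hermitian metric with semi-positive curvature current. Equivalently, $M$ carries a $2n$-form $\nu$ which in each connected holomorphic chart equals $e^\phi\nu_0$, where $\nu_0$ is the Euclidean volume form and $\phi\not\equiv-\infty$ is plurisubharmonic. For smooth volume forms, integrated versions of the identity \eqref{bochner} below appear in \cite{gi} (for balanced metrics) and in \cite{gst}. We need it in divergence form, in order to allow singular $\nu$.

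\begin{theorem}\label{thmpsef}
Let $(M,J)$ be a compact complex manifold with pseudo-effective canonical bundle, and let $c$ be any Hermitian conformal class. Then every conformal vector field on $(M,c)$ is holomorphic, and Killing for the Gauduchon metric.
\end{theorem}

\begin{proof}
Let $\xi=Z+\bar Z$ be conformal, let $A=\cL_\xi J$, and put $W:=[\bar Z,Z]^{1,0}=\sum_j\bar Z(Z^j)\partial_j$. On real $2n$-forms consider the globally defined linear differential operator
$$P\nu:=\Re\,\big(W\lrcorner\,\nu-Z\lrcorner\,\cL_{\bar Z}\nu\big).$$
In a holomorphic chart, let $\nu=f\nu_0$ with $f$ smooth, and set $\zeta:=\sum_j\partial_jZ^j$. Using \eqref{eqA} we compute
\begin{align*}
\di(W\lrcorner\,\nu)&=\Big(W(f)+f\bar Z(\zeta)-\tfrac18|A|^2f\Big)\nu_0,\\
\di(Z\lrcorner\,\cL_{\bar Z}\nu)&=\Big(\overline W(f)+fZ(\bar\zeta)+f|\zeta|^2+2\Re\big(\bar\zeta Z(f)\big)+\sum_{j,k}Z^j\bar Z^k\partial_j\partial_{\bar k}f\Big)\nu_0.
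\end{align*}
The first two terms of the first line are conjugate to those of the second line, so they do not contribute to $\di P\nu$. For $f=e^\phi$ we are left with
\begin{equation}\label{bochner}
\di P\nu+\frac18|A|^2\nu=-\Big(|\zeta+Z(\phi)|^2+\sum_{j,k}Z^j\bar Z^k\partial_j\partial_{\bar k}\phi\Big)\nu .
\end{equation}
The right-hand side is non-positive if $\phi$ is smooth and plurisubharmonic.

Now let $\nu$ be the form provided by the hypothesis. Its local weights $\phi$ are locally decreasing limits of smooth plurisubharmonic functions $\phi_\varepsilon$, and $e^{\phi_\varepsilon}\to e^\phi$ in $L^1_{\rm loc}$. The left-hand side of \eqref{bochner} is a linear differential operator in $\nu$ with smooth coefficients. Passing to the limit, we find that the current $\di P\nu+\frac18|A|^2\nu$ is non-positive locally, hence on $M$. Evaluating it on the constant function $1$ gives $\int_M|A|^2\nu\le0$. Since $\nu>0$ almost everywhere, $A=0$. The last assertion follows from Theorem~\ref{thmmain}.
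\end{proof}

The hypothesis of the next theorem holds if $M$ is bimeromorphic to a compact K\"ahler manifold. By algebraic reduction, it also holds if $M$ has algebraic dimension at least $n-1$.

\begin{theorem}\label{thmmero}
Let $(M,g,J)$ be a compact balanced manifold admitting a meromorphic map of generic rank at least $n-1$ to a compact K\"ahler manifold. Then every conformal vector field on $M$ is holomorphic.
\end{theorem}

\begin{proof}
Choose a smooth modification $p\colon M'\to M$ on which the map becomes holomorphic, and let $\tau$ be the pull-back of the K\"ahler form to $M'$. This is a closed semi-positive $(1,1)$-form. Outside a proper analytic subset, $p$ is biholomorphic and $\tau$ has rank at least $n-1$. We denote the corresponding open subset of $M$ by $M_0$.

By Corollary~\ref{corlcb}, a conformal vector field $\xi$ is Killing. Let $J_t:=\varphi_t^*J$ and $A:=\cL_\xi J$. Differentiating the identity $|J_tX|^2=|X|^2$ twice at $t=0$ gives
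$$(\cL_\xi\cL_\xi\Omega)(X,JX)=-|AX|^2,\qquad\forall X\in\T M.$$
So the $(1,1)$-part of $\cL_\xi\cL_\xi\Omega$ is $-\gamma$, where $\gamma$ is semi-positive and has the same kernel as $A$. Since $*\Omega=\Omega^{n-1}/(n-1)!$ is closed and $\cL_\xi$ commutes with $*$, the form $*\cL_\xi\cL_\xi\Omega$ is exact. By Stokes' theorem,
$$0=\int_{M'}\tau\wedge p^*(*\cL_\xi\cL_\xi\Omega)=-\int_{M_0}g(\tau,\gamma)\,\mathrm{vol}_g .$$
The scalar product of two semi-positive $(1,1)$-forms is non-negative, and can vanish only if the sum of their ranks is at most $n$. Hence $\mathrm{Im}(A)$ has complex dimension at most $1$ on $M_0$. But if $0\ne X\in\mathrm{Im}(A)$, then $AX\ne0$, and $AX$ is orthogonal to $X$ and $JX$, because $A$ and $JA$ are skew-symmetric. So $A$ vanishes on $M_0$, and by continuity on $M$.
\end{proof}

\begin{remark}
Rank $n-2$ does not suffice, as Blanchard's manifolds \cite{bl} show (see also \cite{bsv}). Pull back the twistor fibration $T^4\times\mC P^1\to\mC P^1$ of a flat torus by a non-constant holomorphic map $C\to\mC P^1$, where $C$ is an elliptic curve. The flat metric on $T^4\times C$ is Hermitian for the resulting complex structure. It is balanced, since the fundamental forms of the fibres have constant coefficients on $T^4$ and all have the same square. The projection to $C$ is holomorphic, whereas the Killing vector fields generating the translations of $C$ are not. Products with K\"ahler manifolds give examples for all $n\ge3$.
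\end{remark}

\section{Counterexamples}

In this last section we show that Corollary~\ref{corlcb} fails if either the closedness of the Lee form or the integrability of $J$ is omitted.

\begin{theorem}\label{thmex}
For every $n\ge3$ there is a compact Hermitian manifold $(M,g,J)$ of complex dimension $n$ with a $g$-Killing vector field which is not Killing for the Gauduchon metric of $[g]$. Such structures exist on the Calabi--Eckmann manifold $S^3\times S^{2n-3}$. They also exist arbitrarily $\mathcal C^\infty$-close to an lcb structure on $S^3\times S^1\times B$, for every compact K\"ahler manifold $B$ of complex dimension $n-2$.
\end{theorem}

\begin{proof}
Let $(B,g_B,\omega_B)$ be compact K\"ahler of complex dimension $k:=n-2$. Let $Q\to B$ be a principal circle bundle with a connection form $\eta$ such that $\di\eta$ is of type $(1,1)$ and $\kappa:=g_B(\di\eta,\omega_B)$ is not identically zero. Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant coframe on $S^3$ with $\di\sigma_1=\sigma_2\wedge\sigma_3$ and cyclically, and let $X_1,X_2,X_3$ be the dual frame. Since $X_2$ generates a Hopf fibration, there is a non-constant function $u>0$ on $S^3$ with $X_2(u)=0$.

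On $M:=S^3\times Q$ let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by $\eta+i\sigma_1$, $\sigma_2+i\sigma_3$ and the $(1,0)$-forms of $B$. It is integrable, because
$$\di(\eta+i\sigma_1)=\di\eta+i\sigma_2\wedge\sigma_3\qquad\text{and}\qquad\di(\sigma_2+i\sigma_3)=i\sigma_1\wedge(\sigma_2+i\sigma_3)$$
have no $(0,2)$-part. The metric
$$g:=\sigma_1^2+\sigma_2^2+\sigma_3^2+\eta^2+u\,g_B$$
is Hermitian, and $X_2$ is Killing for $g$. With $\omega:=\eta\wedge\sigma_1+\sigma_2\wedge\sigma_3$ we have $\Omega=\omega+u\,\omega_B$ and
$$\frac{\Omega^{n-1}}{(n-1)!}=u^k\,\omega\wedge\frac{\omega_B^k}{k!}+u^{k-1}\,\eta\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3\wedge\frac{\omega_B^{k-1}}{(k-1)!}.$$
Differentiating, and using $\di\omega=\di\eta\wedge\sigma_1-\eta\wedge\omega$, we find
$$2\theta=k\,\di\log u-\eta+\kappa u^{-1}\sigma_1 .$$

Write the Gauduchon metric as $g_0=\psi^{1/(n-1)}g$. Its defining equation is $\delta(\di\psi+2\psi\theta)=0$, where $\delta$ refers to $g$. By uniqueness, $\psi$ is invariant under the circle action on $Q$, so $h:=u^{k-1}\psi$ is a positive function on $S^3\times B$. We have $u^k(\di\psi+2\psi\theta)=\di(uh)-uh\,\eta+\kappa h\,\sigma_1$, and $\mathrm{vol}_g$ is $u^k$ times the product volume form of $S^3\times Q$. The equation thus becomes
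\begin{equation}\label{gaud}
\sum_{j=1}^3X_jX_j(uh)-\Delta_Bh+\kappa X_1(h)=0 .
\end{equation}
Suppose that $X_2$ is Killing for $g_0$. Then $X_2(h)=0$. Since $X_2$ commutes with $\sum_jX_jX_j$ and with $\Delta_B$, applying it to \eqref{gaud} gives $\kappa X_3(h)=0$. Over the non-empty open set $\{\kappa\ne0\}\subset B$, the function $h$ is therefore annihilated by $X_2$, $X_3$ and their bracket, so it is constant along $S^3$. Then \eqref{gaud} shows that $\sum_jX_jX_j(u)$ is constant on $S^3$. This forces $u$ to be constant, a contradiction.

The Hopf bundle $S^{2n-3}\to\mC P^{n-2}$ gives the first family of examples. For the second, take $Q=S^1\times B$, $\eta=\di t+\varepsilon\,\di^cf$ and $u=1+\varepsilon u_1$, where $f\in\mathcal C^\infty(B)$ and $u_1\in\mathcal C^\infty(S^3)$ are non-constant and $X_2(u_1)=0$. As $\varepsilon\to0$, the pair $(g,J)$ tends to a Hermitian structure with $2\theta=-\di t$.
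\end{proof}

\begin{theorem}\label{thmalmost}
For every $n\ge2$ there is a compact almost Hermitian manifold $(M^{2n},g,J)$ with closed Lee form and with a $g$-Killing vector field which is not Killing for the Gauduchon metric of $[g]$. If $n=2$ or $n$ is odd, then $\Omega$ can be chosen locally conformally symplectic.
\end{theorem}

\begin{proof}
Suppose that $\theta$ is closed and that $\xi$ is Killing for both $g$ and $g_0=e^{2f}g$. Then $\xi(f)=0$, and $\xi$ preserves the $g_0$-harmonic form $\theta_0$. So it preserves $\theta=\theta_0-(n-1)\di f$. It is thus enough to find a $g$-Killing vector field with $\cL_\xi\theta\ne0$.

{\bf Case 1: $n=2$.} On the flat torus $(\mR/2\pi\mZ)^3$ consider the classical ABC form
$$\beta:=2\sin z\,\di x+(\sin x+2\cos z)\,\di y+\cos x\,\di z.$$
It satisfies $\di\beta=*\beta$ and $|\beta|^2=5+4\sin x\cos z>0$. On the product with a circle with coordinate $t$, the $2$-form $\Omega:=|\beta|^{-1}(\di t\wedge\beta+*\beta)$ is the fundamental form of an almost complex structure compatible with the flat metric. Locally $e^t|\beta|\,\Omega=\di(e^t\beta)$ is closed, so $2\theta=-\di t-\di\log|\beta|$. This form is not invariant under $\partial_x$.

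{\bf Case 2: $n=2m+1$.} On $\mR/2\pi\mZ$ consider the functions
$$u(x):=5+3\cos4x,\qquad \chi(x):=-e^{5ix}\big(4\sin4x+i(3+5\cos4x)\big).$$
A direct computation gives $|\chi|=u$ and $\chi'=3ue^{5ix}$. For $(y,z)\in(\mR\times\mC^{2m})\setminus\{0\}$ put
$$\lambda:=\sum_{j=1}^mz_{2j-1}\di z_{2j},\qquad\eta:=\di y+3\Re(e^{5ix}\lambda),\qquad\rho:=(y^2+|z|^4)^{1/2},$$
and define
$$g:=\di x^2+\rho^{-2}\eta^2+\rho^{-1}|\di z|^2,\qquad\Omega:=\rho^{-1}\big(\di x\wedge\eta+\Re(u^{-1}\chi\,\di\lambda)\big).$$
For each complex number $a$ of modulus $1$, the form $\Re(a\,\di\lambda)$ is the fundamental form of an orthogonal complex structure on the Euclidean space $\mC^{2m}$. Hence $(g,\Omega)$ is almost Hermitian. It is invariant under $(x,y,z)\mapsto(x,4y,2z)$, so it descends to the compact quotient $M\cong S^1\times S^1\times S^{4m}$. Moreover,
$$\di(u\rho\,\Omega)=\di x\wedge\Re\big((\chi'-3ue^{5ix})\,\di\lambda\big)=0,$$
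so $\Omega$ is locally conformally symplectic and $2\theta=(1-n)\,\di\log(u\rho)$. The flow $(x,y,z)\mapsto(x+s,y,e^{-5is/2}z)$ descends to $M$ and preserves $\eta$, $\rho$ and $g$. It does not preserve $\theta$, since $u'/u$ is not constant.

In the remaining dimensions, take the product of the first example with a flat K\"ahler torus. Its Lee form is the pull-back of the Lee form of the first factor.
\end{proof}

\begin{remark}
Three questions are left open. We do not know whether analyticity is needed in Theorem~\ref{thmindex}, whether Theorem~\ref{thmmero} holds for all Hermitian metrics when $M$ admits a K\"ahler metric, or whether locally conformally symplectic examples as in Theorem~\ref{thmalmost} exist for even $n\ge4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{agg} V.~Apostolov, P.~Gauduchon, G.~Grantcharov, {\it Bi-Hermitian structures on complex surfaces}, Proc. London Math. Soc. {\bf 79} (1999), 414--428.

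\bibitem{bl} A.~Blanchard, {\it Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. {\bf 73} (1956), 157--202.

\bibitem{bsv} L.~Borisov, S.~Salamon, J.~Viaclovsky, {\it Twistor geometry and warped product orthogonal complex structures}, Duke Math. J. {\bf 156} (2011), 125--166.

\bibitem{b} C.~P.~Boyer, {\it Conformal duality and compact complex surfaces}, Math. Ann. {\bf 274} (1986), 517--526.

\bibitem{ffs} M.~Falcitelli, A.~Farinola, S.~Salamon, {\it Almost-Hermitian geometry}, Differential Geom. Appl. {\bf 4} (1994), 259--282.

\bibitem{fm} B.~Flamencourt, A.~Moroianu, {\it Conformal vector fields on LCP manifolds}, arXiv:2412.17060.

\bibitem{gi} G.~Ganchev, S.~Ivanov, {\it Analytic fields on compact balanced Hermitian manifolds}, arXiv:dg-ga/9606011.

\bibitem{gst} O.~Garc\'{\i}a-Prada, D.~A.~Salamon, S.~Trautwein, {\it Complex structures, moment maps, and the Ricci form}, arXiv:1805.00536.

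\bibitem{g84} P.~Gauduchon, {\it La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. {\bf 267} (1984), 495--518.

\bibitem{g95} P.~Gauduchon, {\it Structures de Weyl--Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. reine angew. Math. {\bf 469} (1995), 1--50.

\bibitem{gray} A.~Gray, {\it Curvature identities for Hermitian and almost Hermitian manifolds}, T\^ohoku Math. J. {\bf 28} (1976), 601--612.

\bibitem{l} A.~Lichnerowicz, {\it G\'eom\'etrie des groupes de transformations}, Dunod, Paris, 1958.

\bibitem{mmp} F.~Madani, A.~Moroianu, M.~Pilca, {\it Conformally related K\"ahler metrics and the holonomy of lcK manifolds}, J. Eur. Math. Soc. {\bf 22} (2020), 119--149.

\bibitem{mo} A.~Moroianu, L.~Ornea, {\it Transformations of locally conformally K\"ahler manifolds}, Manuscripta Math. {\bf 130} (2009), 93--100.

\bibitem{mp} A.~Moroianu, M.~Pilca, {\it Conformal vector fields on lcK manifolds}, arXiv:2106.06851.

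\bibitem{p} M.~Pontecorvo, {\it Complex structures on Riemannian four-manifolds}, Math. Ann. {\bf 309} (1997), 159--177.

\end{thebibliography}

\end{document}
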